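# Acoustic transmission problems: nontrapping bounds for arbitrary contrast, and the role of boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Helmholtz transmission problem for one penetrable obstacle in which waves travel faster than in the surrounding medium. We prove the nontrapping bound, and hence a resonance-free strip, for all star-shaped $C^{1,\alpha}$ obstacles and for a class of obstacles that are not star-shaped. No further restriction is placed on the coefficients. In this generality of coefficients the bound was known for smooth obstacles with strictly positive curvature, whereas the result of Moiola and Spence for star-shaped obstacles needs an additional condition. We also show that their condition is necessary for Lipschitz obstacles. In dimension $d\geq3$, whenever it fails there is a star-shaped Lipschitz obstacle for which the bound fails.

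## 1. Introduction

Scattering of time-harmonic sound by a penetrable obstacle is described by two Helmholtz equations coupled across the boundary of the obstacle. The dependence of the solution on the wavenumber $k$ enters, for example,

- the location of resonances and the decay of local energy [Vo, Gal],
- the analysis of boundary integral equations [HMS], and
- uncertainty quantification at high frequency [SW].

After rescaling, the problem is $\nabla\cdot(a\nabla u)+k^2nu=f$, where $a=n=1$ outside the obstacle and $a=a_i$, $n=n_i$ inside. The best possible estimate is the *nontrapping bound*, which says that the cut-off solution operator has norm $O(1/k)$ on $L^2$. Two conditions on the coefficients appear in the literature. The first is
$$n_i<a_i,\tag{1.1}$$
which says that the wave speed is larger inside the obstacle. The second is
$$n_i\leq1\leq a_i,\tag{1.2}$$
which orders each coefficient separately. Except when $a_i=n_i=1$, condition (1.2) implies (1.1). The converse is false. For instance, in acoustics (1.2) excludes every obstacle that is denser than its surroundings.

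This leads to two questions.

**Q1.** Does (1.1) alone give the nontrapping bound for star-shaped obstacles?

**Q2.** Is (1.2) needed for Lipschitz star-shaped obstacles, or is it an artefact of the known proof?

**Existing work on Q1 and Q2.** The closest results we know of are the following.

(a) Cardoso, Popov, and Vodev [CPV] proved the nontrapping bound under (1.1) for $C^\infty$ convex obstacles with strictly positive curvature. Galkowski [Gal] obtained sharp resonance-free regions in that geometry. Waters [Wa] recently treated Maxwell's equations for a ball.

(b) When $n_i>a_i$, Popov and Vodev [PV] showed that the same obstacles have resonances tending to the real axis.

(c) Moiola and Spence [MS, Theorem 3.1] proved the bound under (1.2) for all star-shaped Lipschitz obstacles, with an explicit constant that is uniform in the shape. In [MS, Remark 5.1] they explain that their method does not allow (1.2) to be substantially weakened.

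(d) The result in (c) has been extended to rougher obstacles and variable coefficients [GPS], to layered obstacles [CS], and to Maxwell's equations [CMS]. These extensions keep a monotonicity condition on each coefficient, of the same type as (1.2).

(e) For the wave equation with an interface, there are related observability and Carleman estimates in [BMO, Gag], for convex inclusions, and in [BGM, EIMO], for non-convex ones. These concern $n\equiv1$, where (1.1) implies (1.2).

**The main results and their novelty.** The answer to Q1 is yes as soon as the boundary is $C^{1,\alpha}$ for some $\alpha>0$ (Theorem 3.1). Star-shapedness can moreover be replaced by a weaker condition involving a convex function. Compared with (a), we remove convexity, the curvature assumption, and almost all of the smoothness. Compared with (c), we remove (1.2) and enlarge the class of shapes. To our knowledge, Theorem 3.1 is new even for $C^\infty$ star-shaped obstacles.

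The answer to Q2 is that (1.2) is needed (Theorem 3.3). When it fails, a boundary corrugated on the scale of the wavelength traps surface waves, even though the obstacle is the faster medium. For $d\geq3$ the two theorems determine exactly which coefficients give the nontrapping bound on each of the two classes of obstacles (Corollary 3.4).

The proof of Theorem 3.1 is by contradiction. We examine the limiting energy distribution at a point of its support where a convex function is largest. There, some of the waves that meet at the boundary must be absent, since otherwise they would carry energy beyond the support. Condition (1.1) and the transmission conditions then force the remaining waves to be absent too. Glancing rays never have to be followed, which is why so little regularity suffices.

**Outline of the paper.** The problem is formulated in §2 and the results are stated in §3. In §4 we prove an estimate near the boundary, and in §5 we use it to construct the limiting measures. Theorem 3.1 is proved in §6. The trapping examples are in §7.

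## 2. Formulation of the problem

### 2.1 Geometric notation

Let $\Omega_i\subset\mathbb R^d$, $d\geq2$, be a bounded Lipschitz open set. Put $\Omega_o=\mathbb R^d\setminus\overline{\Omega_i}$ and $\Gamma=\partial\Omega_i$, and let $\nu$ be the unit normal pointing into $\Omega_o$. We write $B_R=\{|x|<R\}$, always with $\overline{\Omega_i}\subset B_R$, and $\Gamma(s)=\{x:\operatorname{dist}(x,\Gamma)<s\}$.

The $L^2(D)$ norm is $\|\cdot\|_D$, and $\|v\|_{1,k,D}^2=\|\nabla v\|_D^2+k^2\|v\|_D^2$. When $D=\Gamma$ the gradient is tangential.

**Definition 2.1 (Condition G).** $\Omega_i$ satisfies *Condition G* if there is a function $\phi\in C^\infty(\mathbb R^d)$, with everywhere positive-definite Hessian, such that $\nabla\phi\cdot\nu\geq0$ on $\Gamma$.

By [MS, Lemma 2.1], a Lipschitz $\Omega_i$ is star-shaped with respect to $0$ exactly when $x\cdot\nu\geq0$ a.e. on $\Gamma$. It is star-shaped with respect to the ball of centre $0$ and radius $c$ exactly when $x\cdot\nu\geq c$ a.e. Thus star-shaped obstacles satisfy Condition G, with $\phi=|x|^2/2$.

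Condition G is strictly weaker. The planar domain $\{x_1^2+\Lambda^2(x_2-x_1^2)^2<1\}$ satisfies it with $\phi=x_1^2/2+x_2^2$. For $\Lambda>6$ this domain is not star-shaped. Indeed, the midpoint between any of its points and one of the two tips $(\pm1,1)$ has $x_2-x_1^2\geq\frac14-\frac1{2\Lambda}>\frac1\Lambda$.

### 2.2 The Helmholtz transmission problem

**Definition 2.2 (Transmission problem).** Let $k,a_i,n_i>0$. Let $f\in L^2$ be supported in $\overline{B_R}$, and let $g_D\in H^1(\Gamma)$ and $g_N\in L^2(\Gamma)$. We seek $u_i\in H^1(\Omega_i)$ and $u_o\in H^1_{\rm loc}(\overline{\Omega_o})$ such that
$$\begin{aligned}a_i\Delta u_i+k^2n_iu_i&=f\ \text{ in }\Omega_i,&\qquad u_o&=u_i+g_D\ \text{ on }\Gamma,\\ \Delta u_o+k^2u_o&=f\ \text{ in }\Omega_o,&\partial_\nu u_o&=a_i\partial_\nu u_i+g_N\ \text{ on }\Gamma,\end{aligned}\tag{2.1}$$
with $u_o$ *outgoing*, that is, $\partial_ru_o-iku_o=o(r^{(1-d)/2})$ as $r=|x|\to\infty$.

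This problem has a unique solution [MS, Lemma 2.2]. When $g_D=g_N=0$ we write $u=\mathcal R(k)f$, and $\mathcal C(k)$ denotes the norm of $\mathcal R(k):L^2(B_R)\to L^2(B_R)$. The *nontrapping bound* is the statement that $\mathcal C(k)=O(1/k)$ as $k\to\infty$, for every $R$. We also set $a_o=n_o=1$ and $\sigma_\bullet=n_\bullet/a_\bullet$ for $\bullet\in\{i,o\}$.

**Remark 2.3 (The formulation with six parameters).** The problem in [MS] has general $a_o,n_o$, and factors $A_D,A_N$ in the transmission conditions. Multiplying $u_i$ by $A_D$ and the equations by constants reduces it to (2.1). The new interior coefficients are $a_iA_N/(a_oA_D)$ and $n_iA_N/(n_oA_D)$, and the new wavenumber is $k\sqrt{n_o/a_o}$. Condition (1.2) then reads $n_i/n_o\leq A_D/A_N\leq a_i/a_o$. Condition (1.1) reads $n_i/n_o<a_i/a_o$, with $A_D,A_N>0$ arbitrary.

**Lemma 2.4 (Results quoted from the literature).**

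(i) [MS, Theorem 3.1] The nontrapping bound holds if $\Omega_i$ is star-shaped and (1.2) holds. In particular it holds for the free problem $a_i=n_i=1$.

(ii) [ML], [MS, Lemma 4.4] If $u$ is outgoing and $\Delta u+k^2u=0$ for $|x|>R$, then for $\rho>R$,
$$\int_{|x|=\rho}\Big(\rho\big(|\partial_ru|^2-|\nabla_Tu|^2+k^2|u|^2\big)-2k\rho\operatorname{Im}(\bar u\partial_ru)+(d-1)\operatorname{Re}(\bar u\partial_ru)\Big)\leq0.$$

(iii) [Vo, Lemma 2.3], [MS, proof of Theorem 3.3] Suppose the nontrapping bound holds, and let $\chi\in C_c^\infty$ equal $1$ near $\overline{\Omega_i}$. Then $\chi\mathcal R(k)\chi$ continues holomorphically from the upper half-plane to a region $|\operatorname{Re}k|\geq C_1$, $\operatorname{Im}k\geq-C_2$, with $C_2>0$. Its norm on $L^2$ is $O(1/|k|)$ there.

## 3. Main results

### 3.1 Bounds on the solution (answering Q1)

**Theorem 3.1 (Nontrapping bound for arbitrary contrast).** *Let $\Gamma$ be $C^{1,\alpha}$ for some $0<\alpha\leq1$. Let $\Omega_i$ be star-shaped or, more generally, satisfy Condition G. Assume $n_i<a_i$. Given $R$ and $k_0>0$, there is $C$ such that, for all $k\geq k_0$, the solution of (2.1) satisfies*
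$$\|u_i\|_{1,k,\Omega_i}+\|u_o\|_{1,k,\Omega_o\cap B_R}\leq C\big(\|f\|_{B_R}+\|g_D\|_{1,k,\Gamma}+\|g_N\|_\Gamma\big).\tag{3.1}$$

The $k$-dependence in (3.1) is that of [MS, Theorems 3.1 and 3.2]. The second of those theorems, which allows $g_D,g_N\neq0$, also requires star-shapedness with respect to a ball and strict inequalities in (1.2).

Lemma 2.4(iii) gives the following consequence.

**Corollary 3.2 (Resonance-free strip).** *Under the assumptions of Theorem 3.1, $\chi\mathcal R(k)\chi$ is holomorphic, with norm $O(1/|k|)$ on $L^2$, in a region $|\operatorname{Re}k|\geq C_1$, $\operatorname{Im}k\geq-C_2$ with $C_2>0$.*

### 3.2 Necessity of the assumptions (answering Q2)

In view of [PV], it remains to consider $n_i\leq a_i$.

**Theorem 3.3 (Trapping by star-shaped obstacles).** *Assume that $n_i\leq a_i$ and that (1.2) fails. Let $R$ be large enough.*

(i) *For $d\geq2$ there are $C^\infty$ obstacles $\Omega_i^{(j)}\subset B_R$, all star-shaped with respect to the same ball, and $k_j\to\infty$, such that $\mathcal C(k_j)\geq e^{ck_j}$ for $\Omega_i^{(j)}$, with $c>0$ fixed.*

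(ii) *Let $d\geq3$ and $\omega(k)=o(k)$. There is a single Lipschitz obstacle, star-shaped with respect to a ball, for which $\mathcal C(k_j)\geq e^{\omega(k_j)}$ along a sequence $k_j\to\infty$.*

(iii) *Let $d\geq3$, $n_i=a_i$ and $0<\alpha<1/3$. There is a $C^{1,\alpha}$ obstacle, star-shaped with respect to a ball, for which $\mathcal C(k_j)\geq\exp(ck_j^{1-3\alpha})$ along a sequence $k_j\to\infty$, with $c>0$.*

**Corollary 3.4 (Classification of the coefficients).** *Let $d\geq3$ and $0<\alpha<1/3$.*

(a) *The nontrapping bound holds for every star-shaped Lipschitz obstacle if and only if $n_i\leq1\leq a_i$.*

(b) *It holds for every star-shaped $C^{1,\alpha}$ obstacle if and only if $n_i<a_i$ or $n_i=a_i=1$.*

*Proof.* Sufficiency is Lemma 2.4(i) and Theorem 3.1. If $n_i>a_i$, a ball has resonances tending to the real axis [PV], so the bound fails by Lemma 2.4(iii). The other cases are covered by Theorem 3.3(ii) and (iii). ∎

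### 3.3 Discussion of the main results in the context of previous results

Theorem 3.1 gives up two features of [MS, Theorem 3.1]: it excludes general Lipschitz boundaries, and its constant is not uniform in the shape. Theorem 3.3 shows that neither feature can be kept once (1.2) is dropped. By part (i), the constant cannot be controlled by the diameter and the star-shapedness parameter. By part (ii), the statement is false for Lipschitz boundaries when $d\geq3$.

Some questions remain. Our constant is not explicit. We do not treat boundaries that are only $C^1$, or polyhedra. For $d=2$ we disprove the shape-uniform bound, but we do not construct a single trapping obstacle.

**Remark 3.5 (Bibliographic remarks).** Arguing by contradiction with semiclassical measures goes back to Lebeau [Le] and Burq [Bu]. Boundary measures and their transport equations are due to Gérard and Leichtnam [GL]. They were developed for smooth interfaces by Miller [Mi], and for $C^2$ boundaries in [BDL]. The formulas in Proposition 5.1 have the same form as in those works; we prove them because our boundary is rougher. Convex functions as a substitute for $|x|^2$ are classical for impenetrable obstacles (see [MRS] and the references there). The idea that a weight selects which waves at an interface are controlled is familiar from Carleman estimates [LR].

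In §7 we use the variational approach to guided waves in gratings [BS, SV] and Agmon's decay estimate [Ag].

## 4. An estimate near the boundary

In §§4–5, $\Gamma$ is $C^{1,\alpha}$ and $h=1/k$ tends to $0$ along a sequence. We consider outgoing solutions $u=u_h$ satisfying
$$h^2\nabla\cdot(a\nabla u)+nu=hf,\qquad\operatorname{supp}f\subset\overline{B_R},\qquad\|f\|\to0,\qquad\|u\|_{B_{R+2}}^2+h^{-1}\|u\|_{\Gamma(h)}^2=1.\tag{4.1}$$
Our aim is to show that, under the assumptions of Theorem 3.1, no such sequence exists. Constants are independent of $h$.

Put $e=|u|^2+|h\nabla u|^2$. For a real, compactly supported Lipschitz function $\omega$, testing the equation with $\omega^2\bar u$ gives
$$\int\omega^2e\leq C\int(\omega^2+|h\nabla\omega|^2)|u|^2+Ch^2\int\omega^2|f|^2.\tag{4.2}$$
Hence $\int_{B_{R+1}}e\leq C$ and $\int_{\Gamma(h/2)}e\leq Ch$.

Let $\chi$ be smooth, with $\chi=0$ near $\overline{B_R}$ and $\chi=1$ near the complement of $B_{R+1}$. Then $\chi u$ is outgoing and $(h^2\Delta+1)(\chi u)=O(h)$ in $L^2$. The free resolvent bound and (4.2) show that $e$ is bounded in $L^1$ on every ball.

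Cover $\Gamma$ by finitely many charts $W_l$. After a rigid motion, each has the form
$$W_l=\{x'\in B',\ |x_d-\gamma(x')|<c_0\},\qquad\Omega_o\cap W_l=W_l\cap\{x_d>\gamma(x')\}.$$
Here $B'$ is a ball, $c_0\leq1$, and $\gamma\in C^{1,\alpha}(\mathbb R^{d-1})$ has compact support. Fix nonnegative $\chi_l\in C_c^\infty(W_l)$ with $\sum\chi_l=1$ near $\Gamma$.

**Lemma 4.1 (Polynomial growth away from $\Gamma$).** *Let $M=3+4/\alpha$. Then $\int_{\Gamma(Lh)}e\leq ChL^M$ for $1\leq L\leq1/h$.*

*Proof.* Put $\varrho=8\sum_l\chi_l\,(x_d-\gamma(x'))$, each term being written in its own chart. For small $c>0$, the following hold on $\Gamma(2c)$: the function $\varrho$ is positive in $\Omega_o$ and negative in $\Omega_i$, $|\nabla\varrho|\geq4$, and $8\operatorname{dist}(\cdot,\Gamma)\leq|\varrho|\leq C\operatorname{dist}(\cdot,\Gamma)$. Set
$$T=1+\operatorname{dist}(\cdot,\Gamma)/h,\qquad I=h^{-1}\int_{\Gamma(2c)}T^{-M}|u|^2,\qquad J=h^{-1}\int_{\Gamma(2c)}T^{-M}e.$$
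It suffices to prove $J\leq C$, since the lemma is trivial when $Lh\geq c$.

Fix one side $\Omega_\bullet$. Let $\tau$ be the mollification of $\pm\varrho/h$ at scale $h$ with an even kernel, the sign being chosen so that $\pm\varrho>0$ on that side. Then $\tau=\pm\varrho/h+O(h^\alpha)$. *Until (4.4), derivatives are taken with respect to $x/h$.* With this convention $1\leq|\nabla\tau|\leq C$ on $\Gamma(2c)$, and the derivatives of $\tau$ of orders $2$ to $4$ are $O(h^\alpha)$.

Let $v=\chi\,\theta(\tau)u$. Here $\chi\in C_c^\infty(\Gamma(2c))$ equals $1$ on $\Gamma(c)$, and $\theta$ is smooth with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Then $v\in H^2$ has compact support in $\Omega_\bullet$, on which $\tau$ is comparable to $T$. Also $v=u$ in $\Omega_\bullet\cap\Gamma(c)\setminus\Gamma(h/2)$. The function $F=(\Delta+\sigma_\bullet)v$ satisfies
$$|F|\leq C\big(h|f|+he^{1/2}+\mathbf 1_{\Gamma(h/2)}e^{1/2}\big),$$
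so that $\int|F|e^{1/2}\,dx\leq Ch$.

We use the Rellich identity
$$\int\Big(\nabla^2\Theta\,\nabla v\cdot\nabla\bar v-\tfrac14\Delta^2\Theta\,|v|^2\Big)=-\operatorname{Re}\int F\Big(\nabla\Theta\cdot\nabla\bar v+\tfrac12\Delta\Theta\,\bar v\Big)$$
with $\Theta=\tau^{4-M}/((M-3)(M-4))$. Write $\mathcal E=h^\alpha\int_{\Gamma(2c)}T^{3-M}e$. Every term containing a higher derivative of $\tau$ is $O(\mathcal E)$. Therefore
$$\int\tau^{2-M}|\nabla\tau\cdot\nabla v|^2-\frac{(M-1)(M-2)}4\int\tau^{-M}|\nabla\tau|^4|v|^2\leq Ch+C\mathcal E.\tag{4.3}$$
Next, expand $\int\tau^{2-M}\big|\nabla\tau\cdot\nabla v-\frac{M-1}{2\tau}|\nabla\tau|^2v\big|^2\geq0$ and integrate the cross term by parts. This gives the Hardy inequality
$$\int\tau^{2-M}|\nabla\tau\cdot\nabla v|^2\geq\frac{(M-1)^2}4\int\tau^{-M}|\nabla\tau|^4|v|^2-C\mathcal E.\tag{4.4}$$

The constant in (4.4) exceeds the one in (4.3) by $(M-1)/4$. Adding the results for the two sides gives $I\leq C+C\mathcal E/h$. Here $\Gamma(h/2)$ and $\Gamma(2c)\setminus\Gamma(c)$ contribute $O(1)$ to $I$.

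Where $T\leq h^{-\alpha/4}$ we have $h^\alpha T^3\leq h^{\alpha/4}$, and elsewhere $T^{3-M}\leq h$. Thus $I\leq C+Ch^{\alpha/4}J$. Finally, (4.2) with $\omega=\chi T^{-M/2}$ gives $J\leq C(I+1)$. Hence $J\leq C$ for small $h$. ∎

## 5. Semiclassical measures at a $C^{1,\alpha}$ interface

### 5.1 Statement

Let
$$\mathcal Z=\{(y,\zeta,g,q):\ y\in\Gamma,\ \zeta\in\mathbb R^d,\ \zeta\cdot\nu(y)=0,\ (g,q)\in\mathbb C^2,\ |g|^2+|q|^2=1\},$$
and put $\lambda_\bullet=(\sigma_\bullet-|\zeta|^2)^{1/2}$. A point of $\mathcal Z$ labels the function
$$\Phi(z)=e^{i\zeta\cdot z}\psi(z\cdot\nu),\qquad\psi(r)=g\cos\lambda_\bullet r+\frac{iq}{a_\bullet}\,\frac{\sin\lambda_\bullet r}{\lambda_\bullet},\tag{5.1}$$
where $\bullet=o$ for $r>0$ and $\bullet=i$ for $r<0$. This function solves the homogeneous transmission problem with $k=1$ across the plane $z\cdot\nu(y)=0$.

Let $b(x,\xi)$ be real and smooth. When $|\zeta|^2\leq\sigma_\bullet$, define
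$$b_0=\frac{b(y,\zeta+\lambda_\bullet\nu)+b(y,\zeta-\lambda_\bullet\nu)}2,\qquad b_1=\frac{b(y,\zeta+\lambda_\bullet\nu)-b(y,\zeta-\lambda_\bullet\nu)}{2\lambda_\bullet},$$
with $b_1=\nu\cdot\nabla_\xi b(y,\zeta)$ if $\lambda_\bullet=0$, and
$$S_\bullet[b]=2b_0\frac{\operatorname{Re}(\bar gq)}{a_\bullet}+b_1\Big(\frac{|q|^2}{a_\bullet^2}+\lambda_\bullet^2|g|^2\Big).$$
When $|\zeta|^2>\sigma_\bullet$, set $S_\bullet[b]=0$. For $|\zeta|<1$ we have
$$S_o[b]=\frac{|q+\lambda_og|^2\,b(y,\zeta+\lambda_o\nu)-|q-\lambda_og|^2\,b(y,\zeta-\lambda_o\nu)}{2\lambda_o}.\tag{5.2}$$

**Proposition 5.1 (Limiting measures).** *Assume $n_i<a_i$ and that a sequence satisfying (4.1) exists. Then there are finite, positive, compactly supported measures $\mu_i,\mu_o$ on $\mathbb R^{2d}$ and $m$ on $\mathcal Z$, not all zero, with the following properties.*

(i) *$\mu_\bullet$ is supported in $\overline{\Omega_\bullet}\times\{|\xi|^2=\sigma_\bullet\}$.*

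(ii) *$m$-almost everywhere, $|\zeta|\leq1$, and $q=-ia_i\sqrt{|\zeta|^2-\sigma_i}\,g$ whenever $|\zeta|^2>\sigma_i$.*

(iii) *For every real $b\in C^\infty(\mathbb R^{2d})$,*
$$\int2\xi\cdot\nabla_xb\,d\mu_o=-\int S_o[b]\,dm,\qquad\int2\xi\cdot\nabla_xb\,d\mu_i=\int S_i[b]\,dm.\tag{5.3}$$

We pass to subsequences freely, and take $\mu_\bullet$ to be the semiclassical measure of $\mathbf 1_{\Omega_\bullet}u$ (see [Zw, Chapter 5]). Inner products are linear in the first argument. The rest of §5 proves the proposition.

### 5.2 The boundary measure

Fix a chart $W_l$. Choose $\tilde\chi\in C_c^\infty(W_l)$ equal to $1$ near $\operatorname{supp}\chi_l$, and $\chi'\in C_c^\infty(B')$ equal to $1$ near the projection of $\operatorname{supp}\tilde\chi$. Write
$$y=(x',\gamma(x')),\qquad N=(-\nabla\gamma,1),\qquad x=y+hte_d,\qquad D=-ih\nabla_{x'},\qquad D_t=-i\partial_t.$$
For $|t|<c_0/h$ define
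$$U(x',t)=\chi'(x')u(x),\qquad V(x',t)=-i\chi'(x')\,aN\cdot h\nabla u(x),\qquad Y=(U,V)^T.$$
Lemma 4.1 gives, with norms in $L^2(dx')$,
$$\int_{-L}^L\big(\|U\|^2+\|DU\|^2+\|D_tU\|^2+\|V\|^2\big)\,dt\leq CL^M,\qquad1\leq L\leq c_0/h.\tag{5.4}$$

In these variables the weak form of (4.1) becomes the following system, valid across $t=0$:
$$D_tU=|N|^{-2}\big(V/a+\nabla\gamma\cdot DU\big)+o(1),\qquad D_tV=nU-aD\cdot(DU-\nabla\gamma\,D_tU)+o(1).\tag{5.5}$$
Here $a$ and $n$ depend only on the sign of $t$. The remainders come from $\chi'$ and $f$. They tend to zero in $L^2_{\rm loc}(dt;L^2)$ and $L^2_{\rm loc}(dt;H_h^{-1})$ respectively, where $\|v\|_{H_h^{-1}}=\|\langle D\rangle^{-1}v\|$. In particular $Y$ is continuous in $t$ with values in $H_h^{-1}$, and $Y(0)$ is bounded in $H_h^{-1}$.

Let $\mathcal S$ be the space of compactly supported symbols $s(x',\eta)$ that are continuous together with all their $\eta$-derivatives. Put $\operatorname{op}(s)=s(x',D)$. By Schur's test,
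$$\|\operatorname{op}(s)\|\leq\int\sup_{x'}|\check s(x',z')|\,dz',$$
where $\check s$ is the inverse Fourier transform in $\eta$. We can therefore approximate $s$ by smooth symbols. It follows that the usual formulas for products and adjoints hold with remainders $o(1)$ in norm, uniformly for compact families of symbols. The same is true for products with bounded, uniformly continuous functions of $x'$. Also $\operatorname{op}(s)D=\operatorname{op}(s\eta)$ exactly.

Substitute the first equation of (5.5) into the second and apply these rules, using (5.4). For row vectors $s$ with entries in $\mathcal S$ we obtain
$$\operatorname{op}(s)D_tY=\operatorname{op}(sA)Y+o(1)\quad\text{in }L^2_{\rm loc}(dt;L^2).$$
Here $A(x',\eta,\operatorname{sgn}t)$ is the matrix of the system obtained from (5.5) by replacing $D$ with $\eta$. Let $E(t)$ solve $D_tE=AE$ with $E(0)=I$. Differentiating $\operatorname{op}(sE(t)E(t')^{-1})Y(t')$ in $t'$, and integrating from $0$ to $t$, gives
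$$\operatorname{op}(s)Y(t)=\operatorname{op}(sE(t))Y(0)+o(1)\quad\text{in }L^2,\text{ locally uniformly in }t.\tag{5.6}$$

Identify $(x',\eta)$ with $(y,\zeta)$ through $\zeta\cdot\nu=0$ and $\eta=\zeta'+\zeta_d\nabla\gamma$. The function (5.1) then satisfies
$$\Phi(z',\nabla\gamma\cdot z'+t)=e^{i\eta\cdot z'}\Phi(te_d).\tag{5.7}$$
Hence $Y_\Phi(t):=(\Phi,-iaN\cdot\nabla\Phi)^T(te_d)$ equals $E(t)(g,|N|q)^T$.

Since $\langle D\rangle^{-1}Y(0)$ is bounded in $L^2$, the sequence $Y(0)$ has a semiclassical measure. It is a Radon measure in $(x',\eta)$ with values in the nonnegative Hermitian $2\times2$ matrices. Diagonalising its density with respect to its trace, we can write it as the push-forward of $Y_\Phi(0)Y_\Phi(0)^*|N|^{-1}dm_l$, for a positive Radon measure $m_l$ on $\mathcal Z$.

Let $s(t,t')$ be a continuous family of $2\times2$ matrices with entries in $\mathcal S$. Insert a cut-off equal to $1$ on their supports on both sides of $\operatorname{op}(s)$, and use (5.6). For $t,t'$ in bounded intervals this gives
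$$\iint\big\langle Y(t),\operatorname{op}(s(t,t'))Y(t')\big\rangle\,dt\,dt'\ \longrightarrow\ \iint\!\int\big\langle Y_\Phi(t),s(t,t')Y_\Phi(t')\big\rangle_{\mathbb C^2}\frac{dm_l}{|N|}\,dt\,dt'.\tag{5.8}$$
We set $m=\sum_l\chi_l(y)m_l$.

*Proof of (ii).* By (5.4) and (5.8), for each $s\in\mathcal S$ and all $L\geq1$,
$$\int\!\!\int_{-L}^L|s|^2|\Phi(te_d)|^2\,dt\,dm_l\leq C_sL^M.$$
So, $m_l$-almost everywhere, $\psi$ does not grow exponentially as $r\to\pm\infty$. By (5.1) this means
$$q=-ia_i\sqrt{|\zeta|^2-\sigma_i}\,g\ \text{ if }|\zeta|^2>\sigma_i,\qquad q=i\sqrt{|\zeta|^2-1}\,g\ \text{ if }|\zeta|>1.$$
If $|\zeta|>1$, both relations hold and force $g=q=0$, which is impossible. Thus $|\zeta|\leq1$, and $m_l$ is finite. Moreover $|\psi(r)|\leq C(1+|r|)$ for $m_l$-almost every point.

### 5.3 The transport equations

We treat $\Omega_o$, and first take $b\in C_c^\infty$ with $x$-support in $\operatorname{supp}\chi_l$. Let $P=-h^2\Delta-1$ and $w=\theta(t)u$, with $\theta$ as in §4. By Lemma 4.1, $w-\mathbf 1_{\Omega_o}u=O(h^{1/2})$ in $L^2(W_l)$, so $w$ has measure $\mu_o$ in $W_l$. For $v\in C_c^\infty(W_l)$, equation (4.1) gives
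$$\langle Pw,v\rangle=-h\int f\theta\bar v+h^2\int\nabla\theta\cdot(u\nabla\bar v-\bar v\nabla u).\tag{5.9}$$
Thus $w$ is bounded in $H_h^1$, and $Pw=O(h^{1/2})$ in $H_h^{-1}$. The same holds inside, and away from $\Gamma$ without any cut-off. This proves (i), and shows that no $L^2$ mass escapes to infinite frequency.

Let $B=\tilde\chi\operatorname{Op}_h^w(b)\tilde\chi$, which is self-adjoint, and let $v=Bw$. Since $\frac ih[P,B]=\operatorname{Op}_h^w(2\xi\cdot\nabla_xb)+O(h)$, identity (5.9) gives
$$\int2\xi\cdot\nabla_xb\,d\mu_o=\lim\frac2h\operatorname{Im}\langle Pw,v\rangle=\lim\,-2\operatorname{Re}\iint\theta'(t)\Big(U\,\overline{N\cdot(-ih\nabla v)}+V\bar v\Big)\,dx'dt.\tag{5.10}$$

We now express $v$ in terms of $U$. With $\check b$ the inverse Fourier transform of $b$ in $\xi$,
$$v(x)=\int\tilde\chi(x)\tilde\chi(x-hz)\,\check b(x-hz/2,z)\,w(x-hz)\,dz.$$
Let $t'$ be the $t$-coordinate of $x-hz$. Then
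$$z_d=t-t'+\frac{\gamma(x')-\gamma(x'-hz')}h=t-t'+\nabla\gamma(x')\cdot z'+O(h^\alpha|z'|^{1+\alpha}).$$
For bounded $t$, the kernel therefore differs from $\check b(y,z',t-t'+\nabla\gamma\cdot z')$ by $O(h^\alpha)$ times a rapidly decreasing function of $(z',t')$. By (5.4), in $L^2(dx')$,
$$v=\int\operatorname{op}\big(s_b(t-t')\big)\,\theta(t')U(t')\,dt'+O(h^\alpha),\qquad s_b(r)=\frac1{2\pi}\int e^{ir\xi_d}\,b(y,\eta-\xi_d\nabla\gamma,\xi_d)\,d\xi_d.$$
The same formula holds for $-ih\nabla v$, with $\xi b$ in place of $b$.

The symbols $s_b(r)\in\mathcal S$ decay rapidly in $r$. By (5.4), restricting to $|t'|\leq L$ causes an error that tends to $0$ as $L\to\infty$, uniformly in $h$. We apply (5.8) and then let $L\to\infty$, which is justified by the linear bound on $\psi$. In view of (5.7), the effect is to replace $u$ by $\Phi$ and $v$ by $b(y,-i\nabla_z)\big(\theta(N\cdot z)\Phi\big)$.

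To write down the result, put
$$\tilde\theta(r)=\theta(|N|r),\qquad\beta(\cdot)=b(y,\zeta+\cdot\,\nu),\qquad\psi_1=\tilde\theta\psi,\qquad\psi_2=\beta(D_r)\psi_1,\qquad\mathcal L=D_r^2-\lambda_o^2.$$
The limit in (5.10) is then $\int\mathcal J\,dm_l$, where
$$\mathcal J=-2\operatorname{Re}\int\tilde\theta'\big(\psi\,\overline{D_r\psi_2}+\overline{\psi_2}\,D_r\psi\big)\,dr=2\operatorname{Im}\int(\mathcal L\psi_1)\,\overline{\psi_2}\,dr.$$
The function $\mathcal L\psi_1$ has compact support, and $\beta(D_r)$ is a symmetric convolution with a Schwartz function. So $\int(\mathcal L\psi_1)\overline{\psi_2}=\int(\mathcal L\psi_2)\overline{\psi_1}$, and Green's formula gives
$$\mathcal J=-\Big[\overline{\psi_1}\,D_r\psi_2+\psi_2\,\overline{D_r\psi_1}\Big]_{-\infty}^{+\infty}.$$

There is no contribution from $-\infty$. If $\lambda_o^2<0$, then $\psi$ decays and $\mathcal J=0$. If $\lambda_o^2\geq0$, then $\psi_2-(b_0\psi+b_1D_r\psi)$ and its derivative decay rapidly as $r\to+\infty$. Hence
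$$\mathcal J=-2b_0\operatorname{Re}(\bar\psi D_r\psi)-b_1\big(|D_r\psi|^2+\lambda_o^2|\psi|^2\big).$$
The right-hand side is constant for $r>0$, and its value at $r=0^+$ is $-S_o[b]$.

For $\Omega_i$ we use $\theta(-t)$ and $P=-h^2\Delta-\sigma_i$. The contribution now comes from $-\infty$, and $\mathcal J=S_i[b]$. For $b$ supported away from $\Gamma$ there is no boundary term. Applying these results to $\chi_lb$ and $(1-\sum\chi_l)b$ and summing proves (5.3) for $b\in C_c^\infty$.

### 5.4 Compact support and non-triviality

For $\rho>R$, Green's identity gives $\operatorname{Im}\int_{|x|=\rho}\bar u\,h\partial_ru=\operatorname{Im}\int f\bar u\to0$. Multiply the inequality in Lemma 2.4(ii) by $h^2\chi(\rho)$, where $0\leq\chi\in C_c^\infty(R,\infty)$, and integrate in $\rho$. Since $|\xi|=1$ on $\operatorname{supp}\mu_o$, the limit is
$$2\int\chi(|x|)\,|x|^{-1}(x\cdot\xi)^2\,d\mu_o\leq0.$$
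Thus $x\cdot\xi=0$ on $\operatorname{supp}\mu_o\cap\{|x|>R\}$. Now (5.3) with $b=\chi(|x|)\,x\cdot\xi$, cut off for large $\xi$, gives $\int\chi\,d\mu_o=0$. So all three measures have compact support, and (5.3) extends to all smooth $b$.

Suppose all three measures vanish. Then $\|u\|_{B_{R+2}}\to0$. By (5.8), $\int_{-L}^L\|\chi_l(y)s(D)U\|^2dt\to0$ for each $L$ and each $s\in C_c^\infty(\mathbb R^{d-1})$. The bound on $DU$ in (5.4) allows us to remove $s(D)$. Hence $h^{-1}\|u\|^2_{\Gamma(h)}\to0$, which contradicts (4.1). This completes the proof of Proposition 5.1. ∎

## 6. Proof of Theorem 3.1

**Lemma 6.1 (The measures vanish).** *Assume Condition G and $n_i<a_i$. Any finite, positive, compactly supported measures with properties (i)–(iii) of Proposition 5.1 are zero.*

*Proof.* Suppose not. Let $\phi_0$ be the maximum of $\phi$ over the spatial projections of the three supports. On $\mathcal Z$ write $s_T=\nabla\phi(y)\cdot\zeta$ and $s_\nu=\nabla\phi(y)\cdot\nu\geq0$.

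*Step 1: exterior waves that would leave the support.* Suppose $\phi(y_0)=\phi_0$ and $|\zeta_0|<1$. We claim that, on the part of $\operatorname{supp}m$ lying over a neighbourhood of $(y_0,\zeta_0)$,
$$\begin{aligned}q+\lambda_og&=0&&\text{if }s_T+s_\nu\lambda_o\geq0\text{ at }(y_0,\zeta_0),\\ q-\lambda_og&=0&&\text{if }s_T-s_\nu\lambda_o\leq0\text{ at }(y_0,\zeta_0).\end{aligned}\tag{6.1}$$

In the first case put $\xi_+=\zeta_0+\lambda_o\nu(y_0)$. Strict convexity gives $\phi(y_0+\varepsilon\xi_+)>\phi_0$ for every $\varepsilon>0$. Take a smooth $b^0\geq0$ that is positive at $(y_0+\varepsilon\xi_+,\xi_+)$ and is supported so close to this point that it vanishes on $\operatorname{supp}\mu_o$. Let
$$b(x,\xi)=\int_0^{2\varepsilon}b^0(x+s\xi,\xi)\,ds.$$
Then $b(y_0,\xi_+)>0$, and on $\operatorname{supp}\mu_o$ we have $\xi\cdot\nabla_xb=b^0(x+2\varepsilon\xi,\xi)\geq0$.

If $\varepsilon$ and the support of $b^0$ are small, then $\xi\cdot\nu(y)>0$ whenever $y\in\Gamma$ and $(y,\xi)\in\operatorname{supp}b$. Only the first term of (5.2) is then present, and $S_o[b]\geq0$. By (5.3), $S_o[b]=0$ almost everywhere, which proves the first line of (6.1).

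For the second line, put $\xi_-=\zeta_0-\lambda_o\nu(y_0)$. Argue in the same way with $b=-\int_0^{2\varepsilon}b^0(x-s\xi,\xi)\,ds$, where $b^0$ is supported near $(y_0-\varepsilon\xi_-,\xi_-)$.

*Step 2: the points where waves can enter the obstacle.* Let $\Sigma=\operatorname{supp}m\cap\{|\zeta|^2\leq\sigma_i\}$, a compact set. Since $\sigma_i<1$, we have $\lambda_o>\lambda_i\geq0$ on $\Sigma$.

Consider a point of $\Sigma$ with $\phi=\phi_0$. If $|s_T|\leq s_\nu\lambda_o$ there, both lines of (6.1) apply and give $g=q=0$, which is impossible. Hence $|s_T|>s_\nu\lambda_o\geq s_\nu\lambda_i$, and one line of (6.1) applies near the point. By compactness there is $\delta>0$ such that
$$|s_T|\geq s_\nu\lambda_i+2\delta\quad\text{and}\quad q=-\operatorname{sgn}(s_T)\lambda_og\qquad\text{on }\Sigma\cap\{\phi>\phi_0-\delta\}.\tag{6.2}$$
Write $\mathcal O=\{\phi>\phi_0-\delta\}$. Let $\omega$ be a smooth function with $\omega=0$ on $(-\infty,\phi_0-\delta]$ and $\omega'>0$ elsewhere.

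*Step 3: the interior.* Let $F$ be smooth, odd and nondecreasing, with $F'(0)>0$ and $F=1$ on $[\delta,\infty)$. Take $b=\omega(\phi)F(\nabla\phi\cdot\xi)$. Then
$$\xi\cdot\nabla_xb=\omega'(\phi)\,(\nabla\phi\cdot\xi)\,F(\nabla\phi\cdot\xi)+\omega(\phi)\,F'(\nabla\phi\cdot\xi)\,\nabla^2\phi\,\xi\cdot\xi.$$
This is strictly positive for $x\in\mathcal O$ and $\xi\neq0$, and is zero for $x\notin\mathcal O$.

On the part of $\Sigma$ over $\mathcal O$, (6.2) gives $b_0=\omega(\phi)\operatorname{sgn}(s_T)$, $b_1=0$ and $g\neq0$. So
$$S_i[b]=-2\omega(\phi)\lambda_o|g|^2/a_i<0$$
there, and $S_i[b]=0$ on the rest of $\operatorname{supp}m$. The two sides of the second identity in (5.3) thus have opposite signs, and both vanish. Hence $\mu_i=0$ over $\mathcal O$, and $|\zeta|^2>\sigma_i$ holds $m$-almost everywhere over $\mathcal O$.

*Step 4: the exterior.* By Step 3 and property (ii), $\operatorname{Re}(\bar gq)=0$ and $q\neq0$ almost everywhere over $\mathcal O$. For any smooth real vector field $X$, the symbol $b=\omega(\phi)X\cdot\xi$ therefore satisfies
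$$S_o[b]=\omega(\phi)(X\cdot\nu)\big(|q|^2+\lambda_o^2|g|^2\big)\qquad m\text{-a.e.}$$
First take $X=\nabla\phi$. Then $S_o[b]\geq0$, while $\xi\cdot\nabla_xb>0$ for $x\in\mathcal O$ and $\xi\neq0$. So (5.3) gives $\mu_o=0$ over $\mathcal O$. Next take $X$ with $X\cdot\nu>0$ on $\Gamma$. The left-hand side of the first identity in (5.3) is now zero, so $m=0$ over $\mathcal O$.

All three measures vanish over $\mathcal O$, contradicting the definition of $\phi_0$. ∎

*Proof of Theorem 3.1.* By Proposition 5.1 and Lemma 6.1, no sequence satisfies (4.1), whatever the value of $R$. We use this with $R+1$ in place of $R$, undo the scaling of the source, and apply (4.2). The result is that, for $k\geq k_1$ and $F\in L^2(B_{R+1})$, the function $v=\mathcal R(k)F$ satisfies
$$k\|v\|_{B_{R+1}}+k^{1/2}\|v\|_{1,k,\Gamma(1/2k)}\leq C\|F\|.\tag{6.3}$$
We take $k_1$ large enough that $\Gamma(1/2k)\subset B_R$.

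We pass to general data by duality. Let $\mathcal G=\|g_D\|_{1,k,\Gamma}+\|g_N\|_\Gamma$. Choose $\theta_0\in C_c^\infty(-\frac12,\frac12)$ with $\theta_0(0)=1$. Define $G=\sum_l\chi_l\,g_D(y)\theta_0(t)$ in $\Omega_o$, using the coordinates of §5.2, and $G=0$ in $\Omega_i$. Then $G$ has exterior trace $g_D$, is supported in $\Gamma(1/2k)$, and satisfies $\|G\|_{1,k,\Omega_o}\leq Ck^{-1/2}\mathcal G$.

The function $w=u-G\in H^1_{\rm loc}(\mathbb R^d)$ is outgoing and solves $\nabla\cdot(a\nabla w)+k^2nw=f+\Lambda$, where
$$\Lambda(v)=\int_\Gamma g_Nv+\int_{\Omega_o}(\nabla G\cdot\nabla v-k^2Gv).$$
The trace inequality on $\Gamma(1/2k)$ gives $|\Lambda(v)|\leq Ck^{-1/2}\mathcal G\,\|v\|_{1,k,\Gamma(1/2k)}$.

For $v=\mathcal R(k)F$, Green's second identity and the radiation condition give $\int wF=\int fv+\Lambda(v)$. By (6.3),
$$k\|w\|_{B_{R+1}}\leq C(\|f\|+\mathcal G).$$
Testing the equation for $w$ with $\omega^2\bar w$, where $\omega\in C_c^\infty(B_{R+1})$ equals $1$ on $B_R$, gives the same bound for $\|\nabla w\|_{B_R}$. This proves (3.1) for $k\geq k_1$.

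By Fredholm theory and uniqueness, the solution operator from compactly supported $H^{-1}$ data to $H^1_{\rm loc}$ is continuous in $k>0$. This covers $k_0\leq k\leq k_1$. ∎

## 7. Growth in $k$ when condition (1.2) is violated

Throughout this section $n_i\leq a_i$, and constants may depend on $d$, $a_i$ and $n_i$.

### 7.1 Periodic interfaces that guide waves

Let $p(X)$ be smooth, even and $\pi$-periodic. Let $(a_p,n_p)$ equal $(a_i,n_i)$ for $Y<p(X)$, and $(1,1)$ for $Y>p(X)$.

**Definition 7.1 (Guiding profile).** Let $0<\epsilon<1/4$ and $H\geq1$. The profile $p$ is *$(\epsilon,H)$-guiding* if $|p|\leq H$ and there is a real, nonzero $v_0\in H_0^1((0,\pi)\times(-H,H))$ with
$$\int a_p|\nabla v_0|^2\leq(1-4\epsilon)\int n_pv_0^2.$$

**Lemma 7.2 (Existence of guiding profiles).**

(a) *If (1.2) fails, then a guiding profile exists.*

(b) *If $n_i=a_i\neq1$, then for small $s>0$ the profile $p=-s\operatorname{sgn}(a_i-1)\cos2X$ is $(cs^2,C/s)$-guiding.*

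*Proof.* In both cases take $v_0=\chi(Y/H)\sin X$, and let $Q=\int(a_p|\nabla v_0|^2-n_pv_0^2)$. The $Y$-derivative contributes $O(1/H)$ to $Q$. We also use $\int_0^\pi\cos2X\,dX=0$.

(a) The function $q_0(X)=(a_i-1)\cos^2X-(n_i-1)\sin^2X$ is negative at $0$ or at $\pi/2$. Choose a smooth, even, $\pi$-periodic $p_0\geq0$ with maximum $1$, supported where $q_0<0$. Let $p=Hp_0$ and $0\neq\chi\in C_c^\infty(0,1)$. Then
$$Q=H\int_0^1\chi(s)^2\int_{\{p_0>s\}}q_0\,dX\,ds+O(1/H).$$
This is negative for large $H$.

(b) Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and $H=C/s$. Then
$$Q=(a_i-1)\int_0^\pi p\cos2X\,dX+O(1/H)=-\tfrac\pi2|a_i-1|s+O(s/C).$$
For large $C$ we get $Q\leq-c's$ with $c'>0$, while $\int n_pv_0^2=O(1/s)$. ∎

### 7.2 A quasimode on a corrugated ring

Write $x=(r\cos\vartheta,r\sin\vartheta,z)$ with $z\in\mathbb R^{d-2}$. When $d=2$, the variable $z$ and all factors depending on it are omitted. Fix $\beta\in C_c^\infty(\{|z|<1\})$ with $0\leq\beta\leq1$ and $\beta=1$ for $|z|\leq\frac12$.

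**Lemma 7.3 (Exponentially accurate quasimode).** *For every sufficiently large constant $C_0$ the following holds. Let $p$ be $(\epsilon,H)$-guiding, let $\ell\in\mathbb N$, and suppose*
$$0<\delta\leq\epsilon/C_0,\qquad\ell\delta\geq C_0\max\{H,\epsilon^{-1/2}\}.\tag{7.1}$$
*Suppose that in $\mathcal T=\{|r-1|<3\delta,\ |z-z_0|<3\delta\}\subset B_R$ the obstacle is given by*
$$r<1+\ell^{-1}p(\ell\vartheta)\,\beta\big((z-z_0)/\delta\big).$$
*Then there is $k\in[\ell/C_0,\ell]$ with $\mathcal C(k)\geq C_0^{-1}\ell^{-3}e^{\sqrt\epsilon\,\ell\delta}$.*

*Proof.* Let $k^2$ be the first Dirichlet eigenvalue of $-\nabla\cdot(a\nabla v)=k^2nv$ on the sector $\mathcal T\cap\{0<\vartheta<\pi/\ell\}$, with real eigenfunction $v$. The Poincaré inequality in $\vartheta$ gives $k\geq\ell/C_0$.

For an upper bound use the trial function $v_0(\ell\vartheta,\ell(r-1))\,\beta_1((z-z_0)/\delta)$, with a fixed $0\neq\beta_1\in C_c^\infty(\{|z|<\frac12\})$. On its support $|r-1|\leq\delta$ and the coefficients are $a_p,n_p$. By (7.1),
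$$k^2\leq(1+C\delta)(1-4\epsilon)\ell^2+C\delta^{-2}\leq(1-3\epsilon)\ell^2.$$

The coefficients are even across each half-plane $\vartheta=j\pi/\ell$, and there are $2\ell$ sectors. Odd reflection therefore extends $v$ to a solution in $H_0^1(\mathcal T)$ that vanishes on these half-planes.

Let $\rho=\max\{|r-1|,|z-z_0|\}$, $\Psi=\sqrt\epsilon\,\ell\,(\rho-\delta)_+$ and $w=e^\Psi v$. Testing the equation with $e^{2\Psi}v$ gives
$$\int_{\mathcal T}a|\nabla w|^2=\int_{\mathcal T}\big(k^2n+a|\nabla\Psi|^2\big)w^2.\tag{7.2}$$
Where $\rho>\delta$, the coefficients do not depend on $\vartheta$. The Poincaré inequality on each arc then gives
$$\int_{\rho>\delta}a|\nabla w|^2\geq\frac{\ell^2}{(1+3\delta)^2}\int_{\rho>\delta}aw^2\geq(1-\epsilon)\ell^2\int_{\rho>\delta}aw^2.$$
Since $n\leq a$, we also have $k^2n+a|\nabla\Psi|^2\leq(1-2\epsilon)\ell^2a$. So (7.2) implies
$$\epsilon\ell^2\int_{\rho>\delta}aw^2\leq k^2\int_{\rho<\delta}nv^2.$$
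Normalise $v$ by $\|v\|_{\{\rho<\delta\}}=1$. Then $\|w\|\leq C\epsilon^{-1/2}\leq C\ell$, and (7.2) gives $\|\nabla w\|\leq C\ell^2$.

Take $\chi=\chi_1(r)\chi_2(z)\in C_c^\infty(\mathcal T)$ equal to $1$ for $\rho\leq2\delta$, with derivatives of order $j$ bounded by $C\delta^{-j}\leq C\ell^j$. At points of $\Gamma$ where $\nabla\chi\neq0$, the boundary is the cylinder $r=1$ and $\nabla\chi$ is tangent to it. So $\chi v$ satisfies the transmission conditions. It has compact support, and hence
$$\chi v=\mathcal R(k)f,\qquad f=a(2\nabla\chi\cdot\nabla v+v\Delta\chi).$$
On the support of $f$ we have $\Psi\geq\sqrt\epsilon\,\ell\delta$. Thus $\|f\|\leq C\ell^3e^{-\sqrt\epsilon\,\ell\delta}$, whereas $\|\chi v\|\geq1$. ∎

### 7.3 Proof of Theorem 3.3

Start from the smooth convex body $\{r^2+\kappa(|z|)<1\}$, where $\kappa\geq0$ is a smooth convex function on $[0,\infty)$ that vanishes exactly on $[0,1]$. For $d=2$ start from the unit disc. In the region $|z|<1$, replace the body by $\{r<\varrho(\vartheta,z)\}$, where
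$$\varrho=1+\sum_j\ell_j^{-1}p_j(\ell_j\vartheta)\,\beta\big((z-z_j)/\delta_j\big),\qquad z_j=2^{-j}e_1,\quad\delta_j\leq2^{-j}/12.$$
The sum has one term in part (i), and runs over $j\geq1$ in parts (ii) and (iii). The corresponding sets $\mathcal T$ are disjoint. Each term will satisfy (7.1), and $\|p_j'\|_\infty$ will be bounded independently of $j$.

Enlarging $C_0$ if necessary, we then have $|\varrho-1|\leq\frac14$ and $|\nabla_z\varrho|\leq\frac14$. Also $|\partial_\vartheta\varrho|\leq\sup_j\|p_j'\|_\infty$. So the obstacle is Lipschitz. On the modified part of the boundary, $\nu$ is a positive multiple of the bounded vector $e_r-\varrho^{-1}\partial_\vartheta\varrho\,e_\vartheta-\nabla_z\varrho$. The scalar product of this vector with $x$ is $\varrho-z\cdot\nabla_z\varrho\geq\frac12$. Thus $x\cdot\nu\geq c>0$ on $\Gamma$, with $c$ independent of the $\ell_j$, and the obstacle is star-shaped with respect to a fixed ball.

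(i) Use one ring, with the profile of Lemma 7.2(a) and a fixed small $\delta$. Let $\ell\to\infty$ and apply Lemma 7.3.

(ii) Use that profile on every ring, with $\delta_j=\min\{\epsilon/C_0,2^{-j}/12\}$. Since $\omega(k)=o(k)$, we can choose $\ell_j\geq j$ so large that (7.1) holds and
$$C_0^{-1}\ell_j^{-3}e^{\sqrt\epsilon\,\ell_j\delta_j}\geq e^{\omega(k)}\qquad\text{for all }k\in[\ell_j/C_0,\ell_j].$$
Apply Lemma 7.3 on each ring.

(iii) Here $a_i\neq1$, since (1.2) fails. Use Lemma 7.2(b) with $s_j=\ell_j^{-\alpha}$. Then $\epsilon_j=c\ell_j^{-2\alpha}$ and $H_j=C\ell_j^\alpha$, and we take $\delta_j=\epsilon_j/C_0$. Because $3\alpha<1$, both (7.1) and $\delta_j\leq2^{-j}/12$ hold when $\ell_j$ is large enough.

The $j$th term of $\varrho$ has first derivatives $O(\ell_j^{-\alpha})$ and second derivatives $O(\ell_j^{1-\alpha})$. The terms are therefore uniformly bounded in $C^{1,\alpha}$. Their supports are disjoint, so $\varrho\in C^{1,\alpha}$. Finally, $\sqrt{\epsilon_j}\,\ell_j\delta_j$ is a constant multiple of $\ell_j^{1-3\alpha}$, and Lemma 7.3 gives the stated growth. ∎
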